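# Exact Asymptotic Capacity of Ultra Wide Band Ad Hoc Networks at Every Bandwidth

Claude

*Autonomous unpublished manuscript*

*Abstract*— Let $n$ nodes with limited power be placed at random on a sphere of unit area, with distance loss exponent $\alpha$. With unlimited bandwidth, their uniform throughput capacity is known to be of order $n^{(\alpha-1)/2}$. It is shown here that the capacity divided by $n^{(\alpha-1)/2}$ converges to a positive constant, at a polynomial rate when $\alpha>1$.

The assumption of unlimited bandwidth is then removed. For every $\alpha\ge1$, a single function of the normalized bandwidth gives the capacity within a factor $1+o(1)$, uniformly over all bandwidths bounded away from zero. The bandwidth that is necessary and sufficient for the Ultra Wide Band (UWB) order is $n$ for $\alpha<2$, $n\log n$ for $\alpha=2$, and $n^{\alpha/2}$ for $\alpha>2$. Below this threshold, the leading constant is identified for $\alpha\le2$.

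*Index Terms*— Ad hoc network, network capacity, ultra wide band, bandwidth scaling, concentration of measure.

## I. INTRODUCTION

Negi and Rajeswaran [1] showed that a random UWB network has uniform throughput capacity $n^{(\alpha-1)/2}$, up to powers of $\log n$. The logarithms were removed by Zhang and Hou [2]; see also Tang and Hua [3]. These results leave a constant factor between the bounds, and they let the bandwidth tend to infinity. In this paper the constant factor is closed, at every bandwidth and for every $\alpha\ge1$.

The network model is due to Gupta and Kumar [4], and the percolation method used in [2] is due to Franceschetti et al. [5]. The passage from the power limited regime to the bandwidth limited regime was studied at the level of orders in [6], and at the level of exponents, with cooperation allowed, in [7]. For constant node density, it was shown in [1] that a bandwidth of order $\log n$ supports the lower bound given there when $\alpha\ge2$. The case $\alpha<2$ was left open.

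Limit constants are known in some related problems. Ganti and Haenggi [8] obtained one for the transport capacity of the protocol model, where destinations may be chosen freely and single hops suffice. Aldous [9] obtained one for the cost of multicommodity flow in a disordered lattice. Minimum cost flows on random graphs are homogenized in [10]. In the present problem, every source must reach a prescribed distant destination, every node has its own power limit, and the links interfere.

The main step is a direct comparison of two networks. As in [9], traffic is summarized in squares, and local flows are patched together. Talagrand's inequality [11] shows that a local traffic pattern which is not extremely rare can be carried almost everywhere. The error is a negative power of $n$, so a routing scheme with logarithmic losses is enough to repair it.

Section II gives the model and Section III states the results. Section IV develops the repair scheme, and Section V proves convergence. Sections VI and VII treat bandwidth scaling. Section VIII concludes, and the Appendix states the external results that are used.

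## II. BACKGROUND

### A. Network Model

The nodes $X_1,\dots,X_n$ and points $Y_1,\dots,Y_n$ are independent and uniform on the sphere of unit area, with geodesic distance $d$. The node nearest to a point $y$ is written $[y]$. The destination of $X_i$ is $[Y_i]$. The mean distance between two uniform points is $\bar D=\sqrt\pi/4$. A link $e$ has a sender $e^-$, a different receiver $e^+$, and a length $\ell_e$.

### B. Communication Model

A schedule divides time and frequency into finitely many slots, and assigns link powers in each slot. It is viewed as a random vector $(p_e)$, whose probabilities are the shares of the slots. Each node $x$ obeys $\mathbf E\sum_{e^-=x}p_e\le P_0$. With bandwidth $W$ and noise density $N_0$, link $e$ supports the rate $\mathbf E\,W\log(1+\beta_e)$ nats per second, where

$$\beta_e=\frac{p_e\ell_e^{-\alpha}}{N_0W+I_e},\qquad I_e=\sum_{e'\ne e}p_{e'}\,d(e'^-,e^+)^{-\alpha}.$$

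Here $0^{-\alpha}=\infty$ and $0\cdot\infty=0$. Thus a node may send and receive simultaneously, but only in different bands. For $W=\infty$, the rate is $\mathbf Ep_e\,\ell_e^{-\alpha}/N_0$, which is the UWB model of [1].

### C. Performance Metric

A *routing* sends a common rate from every source to its destination, possibly over several paths. Loops are always erased. Its *flow* is the vector $f=(f_e)$ of total link rates. A flow is *feasible* if some schedule supports it. The uniform throughput capacity $r(n,W)$ is the supremum of the rates of routings with feasible flow.

The abbreviation *w.h.p.* means with probability tending to one. The abbreviation *w.o.p.* means with probability $1-O(n^{-B})$ for every $B$. Positive constants $c,C$ may change between lines, and $a\lesssim a'$ means $a\le C(\log n)^Ca'$.

## III. CAPACITY OF UWB NETWORKS

### A. Main Results

*Theorem 1:* For every $\alpha>1$ there are constants $\kappa_\alpha,c>0$ such that, w.o.p.,

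$$r(n,\infty)=\big(\kappa_\alpha+O(n^{-c})\big)\frac{P_0}{N_0\bar D}\,n^{(\alpha-1)/2}.$$

For $\alpha<2$, let

$$J_\alpha=\int d(x,y)^{-\alpha}dy=2^{\alpha-1}\pi^{\alpha/2}\int_0^\pi t^{-\alpha}\sin t\,dt$$

be the Riesz energy of the sphere. Define the critical bandwidth by

$$W_n=\frac{P_0}{N_0}n^{\alpha/2}K_n,\qquad K_n=\begin{cases}J_\alpha n^{1-\alpha/2},&1\le\alpha<2,\\ \pi\log n,&\alpha=2,\\ 1,&\alpha>2.\end{cases}$$

Let $\mu_\alpha$ be the time constant of Euclidean first-passage percolation (Appendix B).

*Theorem 2:* For every $\alpha\ge1$ there is a continuous nondecreasing function $F_\alpha:(0,\infty]\to(0,\infty)$ such that, for every fixed $W_0>0$,

$$r(n,W)=(1+o(1))\frac{P_0}{N_0\bar D}\,n^{(\alpha-1)/2}F_\alpha(W/W_n)$$

w.h.p., uniformly over $W_0\le W\le\infty$. One has $F_\alpha(\infty)=\kappa_\alpha$ for $\alpha>1$, and $F_1(\infty)=1$. As $v\to0$,

$$F_\alpha(v)\sim\begin{cases}\bar DJ_1\,v\log(1/v),&\alpha=1,\\ v/\mu_\alpha,&1<\alpha\le2,\\ \gamma_\alpha v,&\alpha>2,\end{cases}$$

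where $0<\gamma_\alpha<\infty$.

In particular, the order $n^{(\alpha-1)/2}$ is attained if and only if $W=\Omega(W_n)$. The full UWB constant is attained whenever $W/W_n\to\infty$. If $W_0\le W=o(W_n)$, then

$$r(n,W)\sim\frac{Wn^{(\alpha-3)/2}}{\bar D\mu_\alpha J_\alpha}\quad(1<\alpha<2),\qquad r(n,W)\sim\frac{W}{\pi\bar D\mu_2\sqrt n\,\log n}\quad(\alpha=2).$$

### B. Area Scaling

Except in Section VII-B, the sphere is now dilated to area $n$. Powers are measured in units of $P_0$, and rates in units of $P_0n^{\alpha/2}/N_0$. The model then has $P_0=N_0=1$ and bandwidth

$$w=vK_n,\qquad v=W/W_n.$$

Thus $K_n$ is the critical bandwidth at constant node density. The condition $W\ge W_0$ gives $w\ge n^{-\alpha}$ for large $n$.

A routing of rate $\rho$ has *value* $\tau=\bar D\sqrt n\,\rho$. Let $\tau_n(w)$ be the supremum of the feasible values. Theorem 2 asserts that $\tau_n(w)\sim F_\alpha(v)$. The rate formula shows that

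$$\tau_n(w)\text{ is nondecreasing in }w,\qquad \tau_n(w)/w\text{ is nonincreasing in }w.\tag{1}$$

For $0\le\sigma\le1$, put

$$q_x^\sigma(f)=\sum_{e^-=x}f_e(\ell_e+\sigma)^\alpha,\qquad q_x=q_x^0,\qquad \|f\|=\max_xq_x^1(f).$$

Every feasible flow has $q_x\le1$ for all $x$. For $w=\infty$ this condition is also sufficient. The restriction of $f$ to links of length at most $H$ is written $f_{\le H}$.

Feasible flows form a convex, downward closed set. Hence they may be averaged, also over a continuum. Choices that depend on a rotation of the sphere are made measurably.

## IV. ROUTING AND MAC FOR AUXILIARY TRAFFIC

### A. The Backbone

Let $b=\log n$, and let $B(x,s)$ be the disk of radius $s$ about $x$. A network is *regular* if the following hold.

1. Every disk of radius $b$ contains a node, and contains at most $Cb^2$ of the points $X_i,Y_i$.
2. $\sum_i d(X_i,Y_i)=(1+O(n^{-1/3}))\bar Dn^{3/2}$.
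3. For any two disks of radius $n^{1/3}$, each of area $a$, at most $(1+n^{-1/7})a^2/n$ indices have $X_i$ in the first and $Y_i$ in the second.

Chernoff and Hoeffding bounds, with a union bound over a net of centers, give regularity w.o.p. It is assumed from now on.

The *backbone* is a version of the cell routing of [4]. To join $[x]$ to $[y]$, divide the geodesic $xy$ into the fewest equal arcs of length at most $b$, and use the nodes nearest to the division points. All hops have length at most $3b$.

The *cost* of backbone traffic is the norm $\|f\|$ of its flow. Up to logarithms, it is at most the largest total rate of geodesics meeting one disk $B(z,b)$. Call a random point *$s$-spread* if it has density $O(s^{-2})$ and lies in a disk of radius $O(s)$. Three facts are used, for $b\le s\le n^{1/3}$.

* **(G1)** Let $y$ be $s$-spread and within $O(s)$ of a fixed $x$. Then $xy$ meets $B(z,b)$ with probability $\lesssim1/(1+d(x,z))$, and never if $d(x,z)>Cs$. If the points $x$ in each disk of radius $b$ carry total rate at most $\varepsilon$, the cost is therefore $\lesssim\varepsilon s$.
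* **(G2)** If $x,y$ are independent and $s$-spread, that probability is $\lesssim1/s$. Indeed, one endpoint must lie within $O(b)$ of a great circle through $z$ and the other endpoint.
* **(G3)** A rotation invariant demand measure $\nu$ on pairs $(x,y)$ has cost $\lesssim n^{-1}\int(1+d)\,d\nu$. This follows by averaging over $z$.

### B. Scheduling a Small Flow

Put $\Lambda=2\max_y\sum_x\min(1,d(x,y)^{-\alpha})$, where $x,y$ range over the nodes. Regularity gives $\Lambda=O(K_n+b^2)$.

*Lemma 3:* Every flow with $\|f\|\le(2+4\Lambda/w)^{-1}$ is feasible.

*Proof:* Assume $w<\infty$ and $f\ne0$. Activate each link independently, with probability $a_e=f_e/(\Lambda\|f\|)$ and power $\Lambda(1+\ell_e)^\alpha$. The power constraints hold, and

$$\mathbf E\min(1,I_e/\Lambda)\le\sum_{e'}a_{e'}(1+\ell_{e'})^\alpha\min\big(1,d(e'^-,e^+)^{-\alpha}\big)\le\tfrac12.$$

Thus $I_e<\Lambda$ with probability at least $1/2$, independently of the activity of $e$. The rate of $e$ is at least

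$$\frac{a_e}2\,w\log\Big(1+\frac\Lambda{w+\Lambda}\Big)\ge\frac{a_ew\Lambda}{2(w+2\Lambda)}\ge f_e.\qquad∎$$

By convexity, if $f'$ is feasible and $f\le(1+\varepsilon)f'+f''$, then

$$f/(1+\varepsilon+\delta)\text{ is feasible for some }\delta\lesssim(1+1/v)\|f''\|.\tag{2}$$

### C. Isotropic Traffic

A flow *carries* a demand measure $\nu$ if it routes the demand at $(x,y)$ from $[x]$ to $[y]$.

*Lemma 4:* Suppose $f$ carries a rotation invariant $\nu$ on pairs at distance at most $n^{1/3}$, with $\int d\,d\nu=n\tau$. Then there is a routing of value $\tau/(1+n^{-1/7})$ whose flow is at most $f+f''$, where $\|f''\|\lesssim\tau n^{-1/6}$.

*Proof:* Let $\rho$ be the rate corresponding to that value. Use the backbone to move both ends of each demand $(X_i,Y_i)$ to independent uniform points within distance $n^{1/3}$. By (G1), the cost is $\lesssim\rho n^{1/3}$. By regularity, the remaining demand is dominated by $(1+n^{-1/7})\rho\,dx\,dy/n$. This uniform demand has total length $n\tau$.

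To serve it, draw $\ell$ from the length-biased distance law of $\nu$. Cut each geodesic into steps of length $\ell$ and a shorter remainder. The steps form an invariant measure whose distance distribution is dominated by that of $\nu$. Rotations act transitively on ordered pairs at a given distance, so this measure is dominated by $\nu$. The remainders cost $\lesssim\rho n^{1/3}$ by (G3). ∎

*Lemma 5:* Every routing with $\max_xq_x\le1$ has $\tau\lesssim1$ and $\|f\|\lesssim1$. Also, $\tau_n(\infty)\gtrsim1$.

*Proof:* Consider a route through $x$ that leaves $B(x,b)$. It makes a hop of length at least $1/(Cb)$ from one of the at most $Cb^2$ nodes of that disk. Such routes therefore have total rate $\lesssim1$. Routes ending in the disk have total rate $\lesssim\rho$. Thus $\|f\|\lesssim1+\rho$. Since

$$\rho n^{3/2}\le C\sum_ef_e\ell_e\le Cn\|f\|,$$

the first claims follow. For the last, apply Lemma 4 to pairs at distance one, carried by the backbone, and scale the resulting flow. ∎

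## V. CONVERGENCE OF THROUGHPUT CAPACITY

### A. Comparison of Two Networks

Fix $A\ge4$, on which constants may depend. Let $k$ be a large integer, $L=k^{20}$, and $L^4\le n,n'\le L^A$. Two settings are treated together.

* **Setting I.** Here $\alpha>2$, and $w<\infty$ is given. A flow is *admissible* if it is feasible at bandwidth $w$.
* **Setting II.** Here $\alpha>1$, and $\sigma\in[0,1]$ is given. The nodes are assigned *levels* $u(x)\in\{1/k,2/k,\dots,1\}$. A flow is *admissible* if $q_x^\sigma\le u(x)$ for all $x$.

*Lemma 6:* There is a class of regular networks, called *typical*, with the following property. A random network is typical w.o.p., with bounds uniform in $w$ and $\sigma$.

Let $\mathcal N,\mathcal N'$ be typical, with $n,n'$ nodes. Suppose $\mathcal N$ has a routing of value $\tau$ such that $\max_xq_x(f)\le1$ and $f_{\le L}$ is admissible. Then $\mathcal N'$ has a routing of value at least $\tau-k^{-c}$, with flow at most $(1+k^{-c})f'+f''$, where $\|f''\|\le k^{-c}$ and $f'$ is as follows.

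In Setting I, $f'/(1+k^{-c}/w)$ is feasible.

In Setting II, let $\theta_u$ be the fraction of nodes of $\mathcal N$ at level $u$. There are numbers $p_{xu}\ge0$ such that

$$\sum_up_{xu}\le1,\qquad q_x^\sigma(f')\le\sum_uu\,p_{xu},\qquad\sum_{x\in E}p_{xu}\le\theta_u\operatorname{Area}(E^{2L})\tag{3}$$

for all nodes $x$ of $\mathcal N'$ and all sets $E$. Here $E^{2L}$ is the $2L$-neighborhood of $E$.

*Proof:* **Step 1: local traffic types.** Let $Q$ be a planar square of side $L$. Divide it into $k^4$ square *blocks* of side $k^{18}$. Separately, divide it into equal square *cells* of side between $\log k$ and $2\log k$. A point configuration in $Q$ is *even* if every cell has between $1$ and $8\log^2k$ points.

A *type* consists of integers $m_{ij}$, indexed by pairs of blocks, and in Setting II also integers $N_u$, all in $[0,L^3]$. There are at most $e^{k^9}$ types. Let $\lambda$ be a sufficiently large fixed power of $\log k$. An even configuration *realizes* a type if it has a system of paths with rates such that:

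* the total rate from block $i$ to block $j$ is $m_{ij}$;
* each point is visited at rate at most $\lambda$, and is an endpoint at rate at most $\lambda k^{-19}$;
* the flow is admissible for Euclidean distances, with $N_u$ points at level $u$ in Setting II.

A type is *common* if a unit intensity Poisson process realizes it with probability at least $e^{-2k^9}$. A configuration $\omega$ is *good* if it is even, realizes only common types, and has one more property. For each common type, there must be a random configuration $\omega^*$ which always realizes that type and satisfies

$$\sum_{\text{cells }S}\operatorname{Prob}(\omega^*\cap S\ne\omega\cap S)^2\le16k^9.\tag{4}$$

A Poisson configuration realizes an uncommon type with probability at most $e^{-k^9}$. By Talagrand's inequality (Appendix A), (4) fails for a given common type with probability at most $e^{2k^9-4k^9}$. Hence a Poisson configuration is good w.o.p.

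Let $\psi$ map $Q$ into the sphere by the inverse Lambert equal-area projection. It distorts distances by a factor $1+O(L^{-2})$. For a rotation $g$, let $\omega_g$ be the configuration of nodes pulled back by $g\psi$. Its density relative to the Poisson law, at a configuration with $j$ points, is

$$\frac{\operatorname{Prob}(\operatorname{Poi}(n-L^2)=n-j)}{\operatorname{Prob}(\operatorname{Poi}(n)=n)}=O(1).$$

Call a regular network typical if $\omega_g$ is good outside a set of rotations of Haar measure at most $L^{-10}$. This holds w.o.p., by Fubini's theorem and Markov's inequality.

**Step 2: cutting the routes of $\mathcal N$.** Place marks along each route at spacing $k^{19}$, with a uniform offset. Cut at the sender of each marked hop, and average over the offset. After its first hop, a piece has length at most $k^{19}$. By Lemma 5, each node is visited at rate $\lesssim1$, and is an endpoint of a piece at rate

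$$O(\|f\|k^{-19}+b^2\rho)\lesssim k^{-19}.$$

Discard the pieces whose first hop is longer than $k^{19}$. Their rate-weighted length is at most

$$2\sum_{\ell_e>k^{19}}f_e\ell_e\le2nk^{19(1-\alpha)}.$$

By the triangle inequality, the rate-weighted end-to-end distances of the remaining pieces sum to at least $n(\tau-k^{-c})$.

For each $g$ with $\omega_g$ good, keep the pieces whose nodes lie in $g\psi(Q)$. Reduce their rates by a factor $1-O(L^{-2})$ to allow for distortion. Reduce them further so that each block-to-block total is rounded down to an integer. This realizes a type $(m^g,N^g)$, which must be common. Let $(\bar m,\bar N)$ be its integral over these rotations. Then $\bar N_u\le\theta_uL^2$.

Let $d_{ij}$ be the mean distance between independent uniform points of blocks $i$ and $j$. A given piece lies in $g\psi(Q)$ with Haar probability at least $(1-O(1/k))L^2/n$. Moving endpoints within blocks changes the total length by $\lesssim L^2k^{-19}k^{18}$. Rounding changes it by $O(Lk^8)$, and the bad rotations are negligible. Therefore

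$$\sum_{i,j}\bar m_{ij}d_{ij}\ge L^2(\tau-k^{-c}).\tag{5}$$

**Step 3: serving a type in $\mathcal N'$.** Consider a square $g\psi(Q)$ of $\mathcal N'$ with good configuration $\omega$, and a common type. The demand to be served has rate $m_{ij}$ between independent uniform points of blocks $i$ and $j$. Take $\omega^*$ from (4), with its paths. The construction below is averaged over $\omega^*$.

Call a cell *changed* if $\omega^*$ and $\omega$ differ there. Call it *unstable* if it is changed with probability more than $k^{-2}$. By (4), at most $16k^{13}$ cells are unstable. Delete the paths that visit them. These have total rate $\lesssim k^{13}$, so by (G2) the backbone serves their demand at cost $\lesssim k^{-5}$.

In the other paths, replace each point of a changed cell by a fixed point of $\omega$ in that cell. Join the two ends by the backbone to independent uniform points of their original blocks. By (G1), this costs $\lesssim k^{-19}k^{18}$.

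Hops with both ends in unchanged cells are assigned to the main flow $f'$. All backbone traffic is assigned to $f''$. Put $H=k^{1/(\alpha+2)}$. Hops with an end in a changed cell are treated according to their original length.

* Hops of length at most $H$ go into $f''$. A given node sends such a hop only if one of $O(H^2)$ nearby stable cells is changed. Their contribution to $\|f''\|$ is thus $\lesssim H^{2+\alpha}k^{-2}=k^{-1}$.
* In Setting I, longer hops are replaced by backbone paths. Since $q_x\le1$ in $\omega^*$, the rate passing near a point $z$ is $\lesssim\sum_{x\in\omega^*}\max(H,d(x,z))^{-\alpha}\lesssim H^{2-\alpha}$.
* In Setting II, longer hops are kept. Their lengths change by a factor $1+O(H^{-1}\log k)$. They go into $f'$ if the sender's cell is unchanged. Otherwise they go into $f''$, and contribute $\lesssim k^{-2}$ to its norm.

Thus $\|f''\|\le k^{-c}$. Take a factor $1+k^{-c}$ out of $f'$ to allow for the changes of length and for distortion. In Setting I, $f'$ is then feasible when the square operates alone.

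In Setting II, let $p_{xu}$ be the probability that the cell of $x$ is unchanged and that $x$ has level $u$ in $\omega^*$. The first two inequalities of (3) hold, and $\sum_xp_{xu}\le N_u$.

Integrating over the types of Step 2 serves the matrix $\bar m$ with the same bounds, and with $\sum_xp_{xu}\le\theta_uL^2$.

**Step 4: patching.** Choose rotated copies of $\psi(Q)$ at mutual distances at least $k^{18}$, covering a fraction $1-O(k^{-2})$ of the sphere. For example, omit polar caps of radius $L^{3/2}$, and align the copies along parallels, with spacing $L+3k^{18}$ in both directions. Curvature displaces their edges by only $O(L^{1/2})$.

Rotate the whole packing, and apply Step 3 in every good square. In a bad square, serve the demand $\bar m$ by the backbone. After averaging over the rotation, the bad squares have negligible cost. Each node is near $O(1)$ squares, so the bound on $\|f''\|$ persists.

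In Setting II, every square meeting $E$ lies in $E^{2L}$. This gives the last inequality of (3).

In Setting I, run the schedules of the squares independently. The mean interference from other squares is $\iota\lesssim k^{18(2-\alpha)}$. The rate is convex in the interference, and $\log(1+\beta/t)\ge t^{-1}\log(1+\beta)$ for $t\ge1$. By Jensen's inequality, each rate is therefore divided by at most $1+\iota/w$.

The averaged demand is rotation invariant. Its distances are at most $2L\le(n')^{1/3}$, and its total length is at least $n'(\tau-k^{-c})$ by (5). Lemma 4 completes the proof. ∎

### B. Existence of the Limits

Let $\phi(q)=q/(1-q)$, with $\phi(1)=\infty$. Let $G_n(v,\sigma)$ be the largest value of a routing subject to

$$q_x^\sigma(f)\le1\ \text{ for all }x,\qquad\frac1n\sum_x\phi(q_x^\sigma(f))\le v.\tag{6}$$

Thus $G_n(\infty,0)=\tau_n(\infty)$, and $G_n$ is concave in $v$. Constraints (6) are convex, and hold whenever $\|f\|\le(1+1/v)^{-1}$. Hence (2) also applies to them.

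*Lemma 7:* Let $Z_n$ be $G_n(v,\sigma)$ with $\alpha>1$, or $\tau_n(v)$ with $\alpha>2$. There is a finite deterministic $Z$, independent of $n$, such that w.o.p.

$$|Z_n-Z|\le n^{-c}(1+1/v).$$

The constant $c$ and the probability bounds are uniform in $v\in(0,\infty]$ and $\sigma\in[0,1]$.

*Proof:* Suppose a typical network has a routing of value $\tau$ with $\max_xq_x\le1$, and that $f_{\le L}$ obeys (6). Let $2/k\le\delta\le1/2$. Multiply the routing by $1-\delta$. Obtain levels by rounding $(1-\delta)q_x^\sigma(f_{\le L})$ up to a positive multiple of $\lfloor k\delta/2\rfloor/k$. Rounding adds at most $\delta/2$. Convexity and $\phi(1/2)=1$ give

$$\delta/4\le u(x)\le1-\delta/2,\qquad\sum_u\theta_u\phi(u)\le v+\delta,\tag{7}$$

with at most $4/\delta$ levels in use.

Apply Lemma 6 with $\delta=2/k$. By (3) and convexity, $\sum_x\phi(q_x^\sigma(f'))\le n'(v+\delta)$. Hence $f'/(1+\delta/v)$ obeys (6). By (2) and Lemma 5,

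$$G_{n'}(v,\sigma)\ge\tau-k^{-c}(1+1/v).\tag{8}$$

Setting I gives the corresponding comparison of $\tau_{n'}(v)$ with $\tau_n(v)$.

Take $k=\lfloor n^{1/80}\rfloor$ and $A=9$, and compare in both directions. For $n\le n'\le n^2$, any two typical networks satisfy

$$|Z_n-Z_{n'}|\le n^{-c}(1+1/v).$$

The case $n'=n$ gives concentration about a median. The medians obey the same inequality. Summing it along $n,n^2,n^4,\dots$ shows that they converge at the stated rate, after decreasing $c$. ∎

Write $G(v,\sigma)$ for the limit of $G_n(v,\sigma)$.

*Proof of Theorem 1:* Put $\kappa_\alpha=G(\infty,0)$ and apply Lemma 7. By Lemma 5, $\tau_n(\infty)\gtrsim1$ w.o.p. This exceeds the error $n^{-c}$, so $\kappa_\alpha>0$. ∎

Define $F_\alpha(v)$ as the limit of $\tau_n(v)$ for $\alpha>2$, and as $G(v,0)$ for $1<\alpha\le2$.

In a fixed network, $G_n(v,\sigma)\to G_n(v,0)$ as $\sigma\to0$, and $G_n(v,0)\to\tau_n(\infty)$ as $v\to\infty$. Both follow by scaling flows. Giving each link its own slot shows that $\tau_n(w)\to\tau_n(\infty)$ as $w\to\infty$. The uniformity in Lemma 7 permits an exchange of limits, so

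$$\lim_{\sigma\to0}G(v,\sigma)=G(v,0),\qquad\lim_{v\to\infty}F_\alpha(v)=\kappa_\alpha.\tag{9}$$

## VI. BANDWIDTH SCALING FOR $1<\alpha\le2$

In this range, distant senders dominate the interference. Their effect turns out to be exactly the second constraint of (6). Thus $\phi(q_x)$ plays a role like that of the effective bandwidths of CDMA users in [14].

One reduction is used here and in Section VII-A. W.h.p. all links have length at least $1/n$. Slots with total power above $n^7$ have total share $t\le n^{-6}$. For $w\ge n^{-\alpha}$, they contribute at most $wt\log(1+n^\alpha/(wt))\lesssim wn^{-6}$ to any link. Removing them, and the traffic that uses them, reduces the value by $o(v)$. In upper bounds, it may therefore be assumed that

$$\log(1+\beta_e)\le C\log n\quad\text{in every slot}.\tag{10}$$

### A. Upper Bound on Throughput Capacity

Let $\Gamma(x,y)=(h+d(x,y))^{-\alpha}$ and $K(h)=\int\Gamma(x,y)\,dy$.

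*Lemma 8:* Let $f$ be supported by a schedule obeying (10), and let $h=H\log^2n$. Then

$$\sum_x\phi(q_x(f_{\le H}))\le nw/K(h).$$

*Proof:* Consider a nonempty slot with node powers $p_x$. Put $U(x)=\sum_y\Gamma(x,y)p_y$, $a_x=p_x/U(x)$ and $a=\sum_xa_x$. As in the Schur test,

$$\sum_{x,y}\Gamma(x,y)a_xa_y\le\sum_{x,y}\Gamma(x,y)p_xp_y\frac{U(x)^{-2}+U(y)^{-2}}2=a.$$

The kernel $\Gamma$ is positive semidefinite, by a classical argument. The distance $d(x,y)$ is proportional to the squared $L^2$ distance between the indicators of the hemispheres centered at $x$ and $y$. So $e^{-td}$ is a Gaussian kernel, and $\Gamma$ is a mixture of these kernels.

Apply this to the signed measure $\sum_xa_x\delta_x-a\,dy/n$. It shows that the double sum on the left is at least $a^2K(h)/n$. Consequently,

$$\sum_xp_x/U(x)\le n/K(h).\tag{11}$$

Now let $e^-=x$, $\ell_e\le H$ and $\beta_e>0$. The triangle inequality gives $I_e+p_eh^{-\alpha}\ge U(x)$. Using $e^t-1\ge t+t^2/2$ and then (10),

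$$\frac1{\log(1+\beta_e)}\ge\frac1{\beta_e}+\frac1{2+\log(1+\beta_e)}\ge\frac1{\beta_e}+\frac{\ell_e^\alpha}{h^\alpha}\ge\frac{\ell_e^\alpha(w+U(x))}{p_e}.$$

Hence $q_x(f_{\le H})\le\mathbf E[p_xw/(w+U(x))]$. Since $\mathbf Ep_x\le1$ and $\phi(0)=0$, Jensen's inequality gives

$$\phi(q_x(f_{\le H}))\le\mathbf E\Big[p_x\,\phi\Big(\frac w{w+U(x)}\Big)\Big]=w\,\mathbf E\frac{p_x}{U(x)}.$$

Sum over $x$ and use (11). ∎

Fix $v<\infty$ and a small $\varepsilon>0$. Take $k=\lfloor n^{\varepsilon/20}\rfloor$ and $H=L$. Direct integration gives $K(h)\ge(1-3\varepsilon)K_n$ for large $n$. Lemma 8 and (8), with $\mathcal N'=\mathcal N$, yield

$$\tau_n(vK_n)\le G\big(v/(1-3\varepsilon),0\big)+o(1)\quad\text{w.h.p.}$$

The function $G(\cdot,0)$ is concave, hence continuous. Letting $\varepsilon\to0$ proves the upper bound $F_\alpha(v)+o(1)$.

### B. Lower Bound on Throughput Capacity

Fix $v<\infty$ and small $\sigma,\delta>0$. Then fix a small $\eta>0$. Constants in $O(\eta)$ may depend on $v,\sigma,\delta$. For sufficiently small $\varepsilon>0$, w.h.p. every node $y$ satisfies

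$$\sum_{x:\,d(x,y)\le n^\varepsilon}\min(1,d(x,y)^{-\alpha})\le\eta^4K_n.\tag{12}$$

For $\alpha<2$, this follows from regularity. For $\alpha=2$, condition on $y$. The other terms are independent, lie in $[0,1]$, and have total mean at most $3\varepsilon K_n$. The Chernoff bound for failure is $(6e\varepsilon/\eta^4)^{\eta^4K_n/2}$, which is at most $n^{-2}$ for small $\varepsilon$.

Take an optimal routing for $G_n(v,\sigma)$, and choose levels as in (7), with $k=\lfloor n^{\varepsilon/40}\rfloor$. Apply Lemma 6 with $\mathcal N'=\mathcal N$. By (2), it remains to schedule $f'$. Using (3), split $f'=\sum_uf^u$ so that $q_x^\sigma(f^u)\le up_{xu}$.

Apply (3) to all disks about $y$ of radius at least $n^\varepsilon$, which is much larger than $L$. Integrate over the radius, and use (12) at smaller distances. This gives

$$\sum_{x:\,d(x,y)>1}p_{xu}\,d(x,y)^{-\alpha}\le(\theta_u+\eta)K_n.\tag{13}$$

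Give each level in use its own band, with share

$$t_u=(\theta_u+\eta)\phi(u)/v.$$

Put $S=\eta^2K_n$. In band $u$, activate the links independently, with probabilities $a_e=f_e^u/(ut_uS)$ and powers $S(\ell_e+\sigma)^\alpha$. The mean power of $x$ within this band is at most $p_{xu}/t_u$. Its overall mean power is thus at most one.

The activation probabilities at a node sum to at most $1/(t_uS\sigma^\alpha)$, which tends to zero. By (12), the probability that another link is active with its sender within distance one of $e^+$ is at most $\eta^2/(t_u\sigma^\alpha)=O(\eta)$.

The remaining interference is independent of that event and of the activity of $e$. By (13), its mean is at most $w/\phi(u)$. Since $w+w/\phi(u)=w/u$, Jensen's inequality shows that band $u$ gives link $e$ a rate of at least

$$t_ua_e(1-O(\eta))\,w\log(1+uS/w)\ge(1-O(\eta))f_e^u.$$

By (7), the shares sum to at most $1+\delta/v+O(\eta)$. After dividing them by this number,

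$$\tau_n(vK_n)\ge\frac{(1-\delta)(1-O(\eta))}{1+\delta/v}\,G(v,\sigma)-o(1).$$

Let $\eta$, then $\delta$, then $\sigma$ tend to zero, and use (9). Together with the upper bound, this proves that $\tau_n(vK_n)\to F_\alpha(v)$ in probability.

### C. Small Bandwidth

*Lemma 9:* W.h.p., $\tau_n(w)\le(1+o(1))v/\mu_\alpha$ uniformly for $n^{-\alpha}\le w\le K_n$. Moreover, $F_\alpha(v)/v\to1/\mu_\alpha$ as $v\to0$.

*Proof:* Call $\sum_ef_e\ell_e^\alpha$ the *energy* of $f$. Lemma 8, applied with length bound $\sqrt n$, shows that the energy is $\lesssim nv$. Now put $H=e^{\sqrt{\log n}}$. The same lemma bounds the energy of $f_{\le H}$ by $(1+o(1))nv$. Replacing the longer hops by backbone paths uses energy

$$\lesssim\sum_{\ell_e>H}f_e\ell_e\lesssim H^{1-\alpha}nv,$$

which is $o(nv)$. By Appendix B, w.h.p. every routing of value $\tau$ has energy at least $(1-o(1))\mu_\alpha n\tau$. This proves the upper bound.

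For the reverse bound, take $v=n^{-c/3}$, with $c$ from Lemma 7, so that $G_n(v,0)=G(v,0)+o(v)$ w.o.p. Fix a small $\varepsilon>0$ and put $\tau=v/((1+2\varepsilon)\mu_\alpha)$. Let $\nu$ be the invariant demand on pairs at distance $H$, with total length $n\tau$. Route each pair along its path of least energy.

The backbone shows that this path has energy $\lesssim H$. By regularity, any $Cb^2$ consecutive hops of a simple path have total length at least $b$. Applying convexity to such groups of hops shows that the path also has length $\lesssim H$. Hence $\max_xq_x\le\tau H^{O(1)}\to0$.

The nodes in a chart of side $H^3$ can be coupled with a Poisson process, with failure probability $O(H^6/n)$. On a regular network, the preceding argument also confines the planar optimal path to this chart. By Appendix B, the expected energy of the path, restricted to regular networks, is at most $(\mu_\alpha+o(1))H$.

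By Markov's inequality, with probability at least $\varepsilon/2$ the network is regular and $n^{-1}\sum_xq_x\le(1+\varepsilon)\mu_\alpha\tau$. The flow then obeys (6) with $\sigma=0$. Lemma 4 and (2) give $G_n(v,0)\ge(1-o(1))\tau$ on this event. Thus $G(v,0)\ge(1-o(1))\tau$. Since $G(v,0)/v$ is monotone and $\varepsilon$ is arbitrary, the limit follows. ∎

## VII. BANDWIDTH SCALING FOR THE OTHER EXPONENTS

### A. The Case $\alpha>2$

Here $w=v$, and Lemma 7 covers every fixed $w$. It remains to treat $w\to0$.

*Lemma 10:* The limit $\gamma_\alpha=\lim_{v\to0}F_\alpha(v)/v$ is positive and finite. W.h.p., $\tau_n(w)\le(\gamma_\alpha+o(1))w$ uniformly for $n^{-\alpha}\le w\le1$.

*Proof:* **Packing.** Assume (10). In a slot, define the *range* of a link with $\beta_e>0$ as

$$s_e=\min\big(\ell_e(1+\beta_e)^{1/\alpha},\sqrt n\big)\ge\ell_e.$$

Consider the links with range in $[s,2s)$ and sender in a given disk of radius $s$. Let $\Pi$ be their total power. For these links, $I_e\ge(\Pi-p_e)(4s)^{-\alpha}$, so

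$$\frac{\beta_e}{1+\beta_e}\le\min\Big(1,\frac{4^\alpha p_e}{\Pi-p_e}\Big)\le\frac{2\cdot4^\alpha p_e}\Pi.$$

These ratios therefore sum to $O(1)$. Over all links from a single sender, they sum to at most one.

For $s_e<\sqrt n$, one has $\ell_e\log(1+\beta_e)\le\alpha s_e\beta_e/(1+\beta_e)$. Treat ranges below one by sender, larger ranges dyadically, and the range $\sqrt n$ by (10). This gives

$$\sum_e\ell_e\log(1+\beta_e)\le Cn+C\sum_{s=1,2,4,\dots}\frac ns+C\sqrt n\log n=O(n).$$

Hence $\tau_n(w)\le Cw$. By (1) and (9), the limit $\gamma_\alpha$ exists and lies in $(0,\infty)$.

The same estimate bounds the traffic sent from a disk of radius $D\ge1$:

$$\text{total rate with range in }[s,2s)\ \lesssim\ w(1+D^2/s^2).\tag{14}$$

**Removing large ranges.** Put $w_0=n^{-c/3}$, with $c\le1$ from Lemma 7. Let $H=w_0^{-1/(\alpha+1)}$ and $R=H^{3/2}$. Call a transmission *loud* if its range exceeds $H$, and *ordinary* otherwise. Split the routes so that each hop has one of these labels. The ordinary flow $f^o$ satisfies

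$$\sum_{e^-\in B(z,D)}f_e^o\ell_e\lesssim w(H+D^2).\tag{15}$$

Measure length along ordinary hops only. Place marks at spacing $R$ with a uniform offset, and cut at the senders of marked hops. Each piece has ordinary length at most $2R$.

Replace each piece that contains a loud hop by a backbone route with the same ends. This route passes, in order, through independent uniform points of the disks of radius $R$ about the endpoints of the loud hops of the piece.

A segment of this route can pass near $z$ only if an adjacent loud hop $e$ has its sender within $O(R+s_e)$ of $z$. By (14), such hops have total rate $\lesssim wH$. Segments between two random points thus cost $\lesssim wH/R$, by (G2).

By (15) and $\rho\le Cw/R$, replaced pieces have endpoints in $B(z,D)$, for $D\le CR$, at total rate

$$\lesssim w\min\big((H+D^2)/R,\ H\big).$$

Divide by $D$ and sum over dyadic $D$. By (G1), the first and last segments cost $\lesssim wH^{-1/4}$. The new routing has the same value, and its flow is at most $f^o+f''$, where $\|f''\|\lesssim wH^{-1/4}$.

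**Equalizing powers.** Fix a large $M$. In each slot, take $a=HM^{2j}$, with $j$ uniform in $\{1,\dots,\lceil M^{\alpha+1}\rceil\}$. Define

$$\Phi(x)=\sum_ep_e\big(1+d(x,e^-)/a\big)^{-\alpha},\qquad p'_e=p_e/\Phi(e^-).$$

Each node has new power at most one, and each disk of radius $a$ has new total power at most $3^\alpha$. Also, $\Phi(x)/\Phi(y)\le(1+d(x,y)/a)^\alpha$. For an ordinary link,

$$\Phi(e^-)\le p_e+a^\alpha I_e\le2a^\alpha(w+I_e).$$

Use the new powers at bandwidth $w_0$. The ratio $\beta_e$ is then divided by

$$\xi=\Phi(e^-)(w_0+I'_e)/(w+I_e).$$

The contributions to $\xi$ are bounded as follows.

* Noise contributes at most $2a^\alpha w_0=o(1)$.
* Senders within $a/M$ of $e^-$ contribute at most $(1+1/M)^\alpha$.
* Senders beyond $Ma$ produce new interference $O(a^{-\alpha}M^{2-\alpha})$, and contribute $O(M^{2-\alpha})$.
* The remaining senders contribute at most $(1+M)^\alpha$ times their share of $w+I_e$. Their annuli are disjoint for different $j$, so the mean contribution is $O(1/M)$.

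By Jensen's inequality, $(w_0/w)f^o$ is feasible at bandwidth $w_0$ after division by $1+O(M^{-1}+M^{2-\alpha})+o(1)$. Absorb $(w_0/w)f''$ by (2), and let $M\to\infty$ after $n\to\infty$. Lemma 7 then gives

$$\frac{\tau_n(w)}w\le(1+o(1))\frac{\tau_n(w_0)}{w_0}+o(1)=\gamma_\alpha+o(1).\qquad∎$$

### B. The Case $\alpha=1$

Return to unit area, with $P_0=N_0=1$. All distances are less than one, $W=vJ_1n$, and a rate $r$ has value $\bar Dr$.

**Fixed $v$.** A *template* consists of $m$ nodes, a destination for each, a routing of rate $r_0$, and a supporting schedule at bandwidth $vJ_1m$. Only the total mean power is constrained, to be at most $m$.

The template has *defect* at most $\varepsilon$ if its empirical law of source-destination distances can be coupled with the law of $d(X_1,Y_1)$ with displacement at most $\varepsilon$. Define $F_1(v)$ as the limit, as $\varepsilon\downarrow0$, of the supremum of $\bar Dr_0$ over such templates, with $m$ arbitrary. The total power constraint and the triangle inequality give $F_1(v)\le1$.

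By Appendix C, the random network is w.h.p. a template of vanishing defect. So $\bar Dr(n,W)\le F_1(v)+o(1)$.

Conversely, fix a template of defect at most $\varepsilon$. Multiply its powers, bandwidth and rates by $n/m$, and rotate it uniformly. Replace each of its nodes by a network node within distance $o(1)$, using a coupling of the uniform law with the empirical law of the nodes (Appendix C). Link rates change by a factor $1+o(1)$. Each replacement is uniform among the $n$ nodes, so every node has mean power at most one.

Again by Appendix C, the resulting traffic can w.h.p. be coupled with the actual source-destination pairs, with displacement at most $2\varepsilon$. Add a direct first hop and a direct last hop. For this purpose each node sends rate at most $2r_0$ over distances at most $2\varepsilon$. In the units of Section IV, this flow has norm $O(\varepsilon)$, and $\Lambda=O(K_n)$. Lemma 3 absorbs it with relative loss $O(\varepsilon(1+1/v))$. Hence $\bar Dr(n,W)\to F_1(v)$ in probability.

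**Large $v$.** Consider templates that use direct transmission in equal private bands, with powers proportional to distance. They give

$$F_1(v)\ge t\log(1+1/t),\qquad t=vJ_1\bar D.$$

Thus $F_1(v)\to1$. The total power bound gives $\bar Dr(n,\infty)\le1+o(1)$, so $\bar Dr(n,\infty)\to1$ as well.

**Small $v$.** Direct transmission in private bands gives $r(n,W)\ge(W/n)\log(1+n/W)$.

For the converse, consider a slot with total power $\Pi$. Every link, except one of largest power, has $I_e\ge\Pi/2$, and so $\ell_e\beta_e\le2p_e/\Pi$. For any $\delta>0$, it follows that

$$\sum_e\min(\ell_e,\delta)\log(1+\beta_e)\le2+\delta\log\Big(1+\frac\Pi{W\delta}\Big).$$

The function $\min(d,\delta)$ is a metric. For small $\delta$, w.h.p. at least $(1-4\delta^2)n$ sources are at distance at least $\delta$ from their destinations. Averaging over slots gives, simultaneously for all finite $W$,

$$\log\Big(1+\frac nW\Big)\le\frac{n\,r(n,W)}W\le\frac{2/\delta+\log(1+n/(W\delta))}{1-4\delta^2}.\tag{16}$$

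In particular, $F_1(v)\sim\bar DJ_1v\log(1/v)$ as $v\to0$.

### C. Proof of Theorem 2

For every $\alpha\ge1$ and fixed $v\in(0,\infty]$, it has been shown that $\tau_n(vK_n)\to F_\alpha(v)$ in probability. Also, $F_\alpha(v)\to F_\alpha(\infty)>0$ as $v\to\infty$. By (1), $F_\alpha$ is nondecreasing and $F_\alpha(v)/v$ is nonincreasing. Hence $F_\alpha$ is positive and continuous.

Fix $v_0>0$. Apply the convergence at a fine finite geometric grid and at $\infty$. By (1), the relative error tends to zero uniformly on $[v_0,\infty]$.

Finally, consider $W_0/W_n\le v\le v_0$. For $\alpha>1$, Lemmas 9 and 10 bound $\tau_n(vK_n)/v$ from above, and (1) bounds it from below by $\tau_n(v_0K_n)/v_0$. The two bounds meet as $v_0\to0$. For $\alpha=1$, use (16), and let $v_0$ and then $\delta$ tend to zero. ∎

## VIII. CONCLUSION

The uniform throughput capacity of a power constrained random network has a deterministic leading term for every $\alpha\ge1$ and every bandwidth bounded away from zero. The critical bandwidth is $W_n$, which also settles the case $\alpha<2$ raised in [1]. For $1<\alpha\le2$, interference reduces to one convex constraint, and random access in a few bands is asymptotically optimal.

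As in [1], capacity refers to multihop relaying with interference treated as noise. The constants $\kappa_\alpha$ for $\alpha>1$ and $\gamma_\alpha$ for $\alpha>2$ are obtained as limits of finite optimization problems. No closed form is claimed for them or for the whole function $F_\alpha$, and the exponent $c$ has not been optimized.

## IX. APPENDIX

### A. The Convex Distance Inequality

Let $\omega$ have finitely many independent coordinates, and let $E$ be an event. Let $d_T(\omega,E)^2$ be the minimum of $\sum_j\operatorname{Prob}(\omega_j^*\ne\omega_j)^2$ over finitely supported random elements $\omega^*$ of $E$. Talagrand [11, Theorem 4.1.1] proved that

$$\operatorname{Prob}(E)\operatorname{Prob}\big(d_T(\omega,E)\ge t\big)\le e^{-t^2/4}.$$

In Section V, the coordinates are the restrictions of the Poisson process to the cells.

### B. First-Passage Percolation

Let $\alpha>1$. For a planar Poisson process of unit intensity, let $T(x,y)$ be the least value of $\sum\ell_e^\alpha$ over paths joining the points nearest to $x$ and $y$. Howard and Newman [12] showed that $T(0,x)/|x|$ converges in mean to a constant $\mu_\alpha\in(0,\infty)$ as $|x|\to\infty$.

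On the sphere of area $n$ with $n$ uniform nodes, [13, Theorem 1] gives the following for each fixed $\varepsilon>0$. W.h.p., the least path energy between any two nodes at distance $d\ge\varepsilon\sqrt n$ lies between $(\mu_\alpha-\varepsilon)d$ and $(\mu_\alpha+\varepsilon)d$.

### C. Couplings with Small Displacement

Let $\nu$ be a probability measure with full support on a compact geodesic space, and let $\nu_n\to\nu$ weakly. Then $\nu_n$ and $\nu$ can be coupled with maximal displacement tending to zero.

Indeed, for each $\varepsilon>0$ there is $\delta\in(0,\varepsilon)$ such that $\nu(E^\varepsilon)\ge\min(1,\nu(E)+\delta)$ for all nonempty closed $E$. This holds because $E^\varepsilon$ is either the whole space or contains a ball of radius $\varepsilon/3$ disjoint from $E$. Once the Prokhorov distance is below $\delta$, it follows that $\nu_n(E)\le\nu(E^{2\varepsilon})$ for all closed $E$. By Strassen's theorem [15], this condition yields a coupling with displacement at most $2\varepsilon$.
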